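# The MMSE Conjecture for All Peak-Limited Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the minimum mean-square error (MMSE) in Gaussian noise identifies the input. Guo, Wu, Shamai and Verdú conjectured that it does, up to translation and reflection. The conjecture is proved here for every bounded real input, with no assumption of symmetry, discreteness or smoothness. The competing input only needs to satisfy $\mathrm E\exp(|\tilde X|^{1+\epsilon})<\infty$ for some $\epsilon>0$. The proof uses nothing but the Taylor coefficients of the mutual information at zero signal-to-noise ratio (SNR). These are shown to determine the complex zeros of the moment generating function up to sign. The signs are then fixed by a Liouville theorem for the curves that the zeros trace at complex SNR.

## I. Introduction and Motivation

As a function of the SNR, the MMSE of an input observed in Gaussian noise is twice the derivative of the mutual information [1]. Guo, Wu, Shamai and Verdú [2, Conjecture 1] conjectured that this function determines the input distribution up to a translation and a reflection. An equivalent form of this *MMSE conjecture* makes the same claim for the differential entropy along the heat flow.

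Published progress rests on the derivatives at zero SNR. Ledoux [3] showed that they give each cumulant up to sign once the lower cumulants are known. He deduced uniqueness among moment-determinate inputs with non-negative cumulants. Mansanarez, Poly and Swan [4] resolved the signs for symmetric inputs whose cumulants obey certain sign or non-vanishing conditions. Under side conditions on the competing input, their criteria cover the uniform law, the equiprobable binary law and almost every symmetric law with finite support. To our knowledge, no published criterion covers an asymmetric bounded input.

The work closest in method is that of Zhang [5]. He proved that, among sub-Gaussian inputs, the MMSE is analytic at zero SNR only in the Gaussian case. He wrote the MMSE through the backward heat flow of the moment generating function, located singularities of its Borel transform at the zeros of that function, and split multiple zeros by Hermite polynomials. We use all three devices. His paper does not compare two inputs.

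Our starting point is the analysis of the wideband regime by Martinez, Guillén i Fàbregas, Caire and Willems [6], which builds on [7], [8]. They expand the constrained capacity of a generic constellation at zero SNR and compare modulation formats through the first two coefficients. We keep all the coefficients and show that they form a complete invariant: *if $X$ is bounded, $\mathrm E\exp(|\tilde X|^{1+\epsilon})<\infty$, and the two inputs have the same coefficients, then $\tilde X$ is a translate of $X$ or of $-X$ in distribution* (Theorem 4). The main new tool is Theorem 3, which holds for arbitrary compactly supported distributions.

Section II fixes the notation and gives a formula for the coefficients. Section III extracts from them the zeros of the moment generating function and their motion. Section IV recovers the input, and Section V states the limits of the result. The longer proofs are in the Appendices.

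## II. Model and Assumptions

The channel is $Y=\sqrt s\,X+Z$, where $s\ge0$ is the SNR and $Z$ is a standard real Gaussian variable independent of $X$. Let $I_X(s)$ be the mutual information in nats. By [1],

$$\mathrm{mmse}_X(s)=\mathrm E\big[(X-\mathrm E[X|Y])^2\big]=2I_X'(s).$$

Two inputs are *congruent* if one has the law of $X+c$ or $-X+c$, where $X$ is the other and $c$ is real. Congruent inputs have the same $I_X$. An input is *peak-limited* if it is bounded. It is *light-tailed* if $\mathrm E\exp(|X|^{1+\epsilon})<\infty$ for some $\epsilon>0$.

For a light-tailed input, $M(z)=\mathrm E[e^{zX}]$ is entire of finite order. We write $m(a)\ge0$ for the multiplicity of $a$ as a zero of $M$. Define

$$Q(s,z)=\mathrm E\big[e^{zX-sX^2/2}\big],\qquad\text{so that}\qquad Q_s=-\tfrac12Q_{zz},\quad Q(0,z)=M(z).\tag{1}$$

If $X$ is bounded, $Q$ is entire on $\mathbb C^2$. In general we also read $Q$ as the formal series $\sum_k Q_k(z)s^k$, with $Q_k=(-\frac12)^kM^{(2k)}/k!$. A tilde marks quantities of a second input $\tilde X$. An asterisk marks those of $-X$, so that $Q^*(s,z)=Q(s,-z)$.

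For a formal series $F=\sum_kF_k(z)s^k$ with $F_k(z)=\sum_lF_{k,l}z^l$, its term-by-term average over $z\sim\mathcal N(0,s)$ is

$$\mathcal GF=\sum_{k,j\ge0}(2j-1)!!\,F_{k,2j}\,s^{k+j},\qquad(-1)!!=1 .$$

**Proposition 1.** *For light-tailed $X$, the function $I_X(s)$ has an asymptotic expansion $\sum_{n\ge1}c_ns^n$ as $s\downarrow0$. As formal series,*

$$\sum_nc_ns^n=\tfrac s2\,\mathrm E[X^2]-\mathcal G(Q\log Q),\qquad 2\sum_nnc_ns^{n-1}=\mathrm E[X^2]-\mathcal G\big(Q_z^2/Q\big).\tag{2}$$

*Proof:* See Appendix A.

We call the $c_n$ the *wideband coefficients* of $X$. The first is $c_1=\frac12\mathrm{Var}(X)$. Scaling $X$ by $\alpha$ multiplies $c_n$ by $\alpha^{2n}$.

## III. What the Wideband Coefficients Determine

### A. Zeros of the Moment Generating Function

**Theorem 1.** *If two light-tailed inputs have the same wideband coefficients, then*

$$m(a)+m(-a)=\tilde m(a)+\tilde m(-a)\qquad\text{for all }a\in\mathbb C.\tag{3}$$

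*Moreover, if $\sum c_ns^n$ has a positive radius of convergence, then $M$ has no zeros.*

*Proof:* See Appendix B.

We combine this with Marcinkiewicz's theorem [9]: if a moment generating function is entire of finite order $\rho>2$, then its zeros have exponent of convergence $\rho$. A zero-free $M$ of finite order is therefore Gaussian, by Hadamard's factorization. This extends the theorem of [5] beyond sub-Gaussian tails.

**Corollary 1.** *The wideband series of a light-tailed input converges only if the input is Gaussian or constant.*

**Corollary 2.** *Let $X$ be bounded and $\tilde X$ light-tailed, with the same wideband coefficients. Then $MM^*=\tilde M\tilde M^*$. Consequently $\tilde X$ is bounded, and the two supports have convex hulls of equal length.*

*Proof:* Since $M$ has exponential type, (3) shows that the zeros of $\tilde M$ have exponent of convergence at most one. Hence $\tilde M$ has order at most two. The ratio $\tilde M\tilde M^*/(MM^*)$ is entire, even, zero-free and equal to 1 at the origin, so it is $e^{bz^2}$. The variances agree, so $b=0$. Thus the difference of two independent copies has the same law for both inputs. Its essential supremum is the length of the hull. ∎

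The product $MM^*$ does not identify the input. For independent $X_1$ and $X_2$, it is the same for $X_1+X_2$ and for $X_1-X_2$. This is the zero-flipping ambiguity of phase retrieval [10], and removing it takes the rest of the paper.

### B. Motion of the Zeros

Let $X$ and $\tilde X$ be bounded. As $s$ leaves the origin, the zeros of $Q(s,\cdot)$ move under the heat flow (1); see [11] for background. For $s\ne0$ put

$$f(s,z)=e^{-z^2/(2s)}Q_z(s,z).$$

Let $\mathcal Z$ be the set of zeros of $MM^*\tilde M\tilde M^*$. Fix $a\in\mathcal Z$ and a closed disc $D$ centred at $a$ that contains neither 0 nor any other point of $\mathcal Z$. Define

$$\Phi(s)=\sum_{z\in D:\ Q(s,z)=0}f(s,z)\ +\sum_{z\in D:\ Q^*(s,z)=0}f^*(s,z).$$

**Theorem 2.** *If two bounded inputs have the same wideband coefficients, then $\Phi(s)=\tilde\Phi(s)$ for all small complex $s\neq0$.*

*Proof:* See Appendix C.

For an asymmetric input, one term can be isolated on each side and continued to all complex $s$.

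**Proposition 2.** *Let $X$ and $\tilde X$ be bounded, with the same wideband coefficients, and suppose that $X$ is not symmetric about any point. After replacing $\tilde X$ by $-\tilde X$ if necessary, there are a connected Riemann surface $\Gamma$ and a proper holomorphic map $(s,z,\tilde z):\Gamma\to\mathbb C^3$, with $s$ non-constant, such that*

1. *$Q(s,z)=\tilde Q(s,\tilde z)=0$ on $\Gamma$;*
2. *$\varphi=(z-\tilde z)/s$ is holomorphic on $\Gamma$;*
3. *$f(s,z)=\tilde f(s,\tilde z)$ wherever $s\ne0$.*

*Proof:* See Appendix D.

## IV. Recovery of the Input

### A. A Liouville Theorem for Zero Curves

**Theorem 3.** *Suppose that the supports of $X$ and $\tilde X$ both have convex hull $[-1,1]$. Let $\Gamma$ be a connected Riemann surface with a proper holomorphic map $(s,z,\tilde z):\Gamma\to\mathbb C^3$, with $s$ non-constant, that satisfies properties 1 and 2 of Proposition 2. Then $z\equiv\tilde z$.*

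*Proof:* See Appendix F, which relies on an inequality from Appendix E.

The idea is as follows. For large negative $\mathrm{Re}\,s$, the ends of the support dominate $Q$. A zero then moves, in a mean-square sense, with velocity $dz/ds$ equal to $+1$, $0$ or $-1$, according to whether it lies to the right of, near, or to the left of the imaginary axis. At large scales $\varphi$ is nearly constant, so it is close to the difference of the two velocities. That difference has the sign of $\mathrm{Re}(z-\tilde z)=\mathrm{Re}(s\varphi)$. As $\mathrm{Re}\,s<0$, this forces $\varphi$ to be small.

### B. Peak-Limited Inputs

**Theorem 4.** *Let $X$ be bounded and $\tilde X$ light-tailed. If they have the same wideband coefficients, then they are congruent.*

*Proof:* If $X$ is constant, then $c_1=0$ and so is $\tilde X$. Otherwise, by Corollary 2, we may translate the inputs and scale them by a common factor so that both supports have hull $[-1,1]$. If both inputs are symmetric, Corollary 2 gives $M^2=\tilde M^2$, and hence $M=\tilde M$.

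In the remaining case we may assume that $X$ is asymmetric, because both inputs are now bounded and their roles can be exchanged. Take $\Gamma$ from Proposition 2. Theorem 3 gives $z\equiv\tilde z$. By properties 1 and 3, the function $R=Q-\tilde Q$ satisfies $R=R_z=0$ along a holomorphic graph $z=z(s)$ over some disc.

Suppose that $\partial_z^kR$ and $\partial_z^{k+1}R$ vanish along the graph. Differentiating the first along the graph and using (1) gives

$$0=-\tfrac12\partial_z^{k+2}R+z'(s)\,\partial_z^{k+1}R=-\tfrac12\partial_z^{k+2}R .$$

By induction all $z$-derivatives vanish there. Thus $R(s,\cdot)\equiv0$ for $s$ in a disc. Since $R$ is entire, $R\equiv0$ and $M=\tilde M$. ∎

**Corollary 3.** *A bounded input is determined up to congruence, among light-tailed inputs, by $\mathrm{mmse}_X(s)$ or by $I_X(s)$ on any sequence of positive SNRs tending to zero. It is likewise determined by the entropy $h(X+\sqrt t\,Z)$ on any sequence $t\to\infty$.*

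Indeed, such data determine every $c_n$, and $h(X+\sqrt tZ)=I_X(1/t)+\frac12\log(2\pi et)$. The first differing coefficient also shows that, of two non-congruent peak-limited inputs, one has strictly larger mutual information at all sufficiently low SNR.

**Corollary 4.** *Let $X=X_0+\sigma Z'$ and $\tilde X=\tilde X_0+\tilde\sigma Z'$, with $X_0,\tilde X_0$ bounded, $\sigma,\tilde\sigma\ge0$, and $Z'$ an independent standard Gaussian variable. If $X$ and $\tilde X$ have the same wideband coefficients, then they are congruent.*

*Proof:* By (3), the even functions $M_0M_0^*$ and $\tilde M_0\tilde M_0^*$ have the same zeros. They have exponential type and equal 1 at the origin, so they coincide. Hence $\mathrm{Var}(X_0)=\mathrm{Var}(\tilde X_0)$ and $\sigma=\tilde\sigma$. Since $I_X(s)=I_{X_0}\big(s/(1+\sigma^2s)\big)+\frac12\log(1+\sigma^2s)$, Theorem 4 applies to $X_0$ and $\tilde X_0$. ∎

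## V. Conclusions

The Taylor coefficients of the mutual information at zero SNR identify every peak-limited real input up to translation and reflection. This settles the MMSE conjecture on the class of bounded distributions, including asymmetric, singular and mixed ones, and on the class of their Gaussian convolutions.

We make no claim about the conjecture for general unbounded inputs or for vector inputs. The competing input in Theorem 4 must be light-tailed, whereas the criteria of [4], for the inputs they cover, need only finite moments and the side conditions stated there.

## Appendix A: Proof of Proposition 1

Let $n_s$ be the $\mathcal N(0,s)$ density. The variable $U=\sqrt s\,Y=sX+\sqrt sZ$ has density $Q(s,z)n_s(z)$, and $\mathrm E[X|U=z]=Q_z/Q$. Using $\mathcal N(0,s)$ as reference measure gives

$$I_X(s)=\tfrac s2\mathrm E[X^2]-\int Q\log Q\;n_s\,dz,\qquad \mathrm{mmse}_X(s)=\mathrm E[X^2]-\int\frac{Q_z^2}{Q}\,n_s\,dz .$$

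Jensen's inequality and completion of the square give

$$z\,\mathrm E[X]-\tfrac s2\mathrm E[X^2]\le\log Q(s,z)\le z^2/(2s).$$

The parts of the two integrals over $|z|>1$ are bounded by $\mathrm E[|\log Q(s,U)|;|U|>1]$ and $\mathrm E[X^2;|U|>1]$. Both are $O(s^N)$ for every $N$, because $\mathrm E|U|^{2N}=O(s^N)$ for every $N$.

On $[0,1]\times[-1,1]$ the function $Q$ is positive and smooth up to the boundary. Expand both integrands at $(0,0)$ with remainder $O(s^N+|z|^{2N})$, and use $\int z^{2j}n_s\,dz=(2j-1)!!\,s^j$. This yields the two expansions in (2). The relation $\mathrm{mmse}_X=2I_X'$ identifies their coefficients. ∎

## Appendix B: Borel Transform and Proof of Theorem 1

Put

$$K_k(w,v)=\frac{1}{(k-1)!}\Big(\frac{w^2-v^2}2\Big)^{k-1},\qquad k\ge1 .$$

**Lemma 1.** *Let $\mathcal Z$ be a closed discrete set with $0\notin\mathcal Z$, and let $F=\sum F_ks^k$ have coefficients that are even and analytic near 0. Suppose that the $F_k$ continue along every path from 0 that avoids $\mathcal Z$. Suppose also that, near each such path, $|F_k|\le C_\epsilon\epsilon^kk!$ for every $\epsilon>0$. Write $\mathcal GF=\sum g_ns^n$. Then*

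$$B(w):=\sum_n\frac{g_nw^{2n}}{(2n-1)!!}=F_0(w)+w\int_0^w\sum_{k\ge1}K_k(w,v)F_k(v)\,dv\tag{4}$$

*near $w=0$, and the right side continues $B$ along every such path.*

*Proof:* The bounds give uniform convergence of the sum near each path. The operator $h\mapsto w\int_0^wK_k(w,v)h(v)\,dv$ is the $k$th power of $h\mapsto w\int_0^wh$. It therefore maps $w^{2j}$ to $w^{2j+2k}(2j-1)!!/(2j+2k-1)!!$. Comparing Taylor coefficients proves (4). ∎

We apply the lemma to $F=Q\log Q+Q^*\log Q^*$, with $\mathcal Z$ the zeros of $MM^*\tilde M\tilde M^*$.

Cauchy's estimate on large discs gives $|Q_k|\le C_\epsilon\epsilon^kk!$ on compact sets. Near a path avoiding $\mathcal Z$, write $Q=M(1+P)$, where $P$ has no constant term in $s$ and $|P_k|\le C\epsilon^kk!$. There are at most $2^k$ ways to write $k=k_1+\dots+k_n$ with all $k_i\ge1$, and for each of them

$$k_1!\cdots k_n!\le(k-n+1)!\le k!/n! .$$

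So the coefficient of $s^k$ in $P^n$ is at most $C^n(2\epsilon)^kk!/n!$ in modulus. That of $\log(1+P)$ is at most $e^C(2\epsilon)^kk!$. Bounds of this kind are preserved under products, since $j!(k-j)!\le k!$. The hypothesis of Lemma 1 follows.

Fix $a\in\mathcal Z$ and a disc $D$ as in Section III-B. Let $\gamma$ be a loop that runs from 0 to $\partial D$ avoiding $\mathcal Z$, goes once counterclockwise around $\partial D$, and returns along the same path. Let $B_\gamma$ be the germ at 0 obtained by continuing $B$ along $\gamma$.

At $w=0$ the integral term in (4) vanishes. Since $F_0=M\log M+M^*\log M^*$ and $M(0)=1$,

$$B(0)=0,\qquad B_\gamma(0)=2\pi i\,\big(m(a)+m(-a)\big).\tag{5}$$

If the wideband coefficients agree, (2) shows that $B-\tilde B$ is a multiple of $w^2$. Thus $B_\gamma(0)=\tilde B_\gamma(0)$, which is (3).

If the wideband series converges, then $B$ is entire and $B_\gamma(0)=0$. By (5), $M$ has no zeros. ∎

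## Appendix C: Proof of Theorem 2

Now take $F=Q_z^2/Q+(Q^*_z)^2/Q^*$. Near any path avoiding $\mathcal Z$, this function is holomorphic for $|s|\le r$, for some $r>0$. Hence $|F_k|\le Cr^{-k}$ there, and Lemma 1 applies. By (2), $B-\tilde B$ is constant.

The residue of $Q_z^2/Q$ at a zero of $Q(s,\cdot)$ is $Q_z$. For small $s\ne0$ we therefore have

$$2\pi i\,\Phi(s)=\oint_{\partial D}F(s,v)e^{-v^2/(2s)}dv=\sum_{n\in\mathbb Z}\rho_ns^n,$$

where

$$\rho_n=\sum_{k\ge\max(n,0)}\oint_{\partial D}F_k(v)\frac{(-v^2/2)^{k-n}}{(k-n)!}\,dv .$$

The $F_k$ are single-valued, so integrals over $\partial D$ may be replaced by integrals over the loop $\gamma$ of Appendix B. We recover every $\rho_n$ from $B$.

For $n\ge1$, formula (4) and the binomial theorem give

$$B_\gamma(w)-B(w)=w\sum_{k\ge1}\oint_{\partial D}K_k(w,v)F_k(v)\,dv=w\sum_{n\ge1}\rho_n\frac{(w^2/2)^{n-1}}{(n-1)!}.\tag{6}$$

For $n=-l\le0$, with $B$ continued along $\gamma$, we claim that

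$$\rho_{-l}=\int_\gamma B(w)\frac{(-w^2/2)^l}{l!}\,dw.\tag{7}$$

To see this, insert (4) and exchange the two integrations. The inner integral runs from $v$ to the endpoint 0 of $\gamma$, and its integrand is a polynomial. By the beta integral,

$$\int_v^0w\,K_k(w,v)\frac{(-w^2/2)^l}{l!}\,dw=\frac{(-v^2/2)^{k+l}}{(k+l)!},$$

which proves (7).

Adding a constant to $B$ changes neither (6) nor (7). Hence $\rho_n=\tilde\rho_n$ for all $n$. ∎

## Appendix D: Proof of Proposition 2

**Isolation of one zero.** If $m(a)=m(-a)$ for all $a$, then $M/M^*=e^{2cz}$ for some real $c$, and $X-c$ is symmetric. So there is a point $a$ with $m(a)>m(-a)$. Reflect $\tilde X$, if necessary, so that $\tilde m(a)\ge\tilde m(-a)$.

Put $s=\tau^2$ and $m=m(a)$. The generating function of the Hermite polynomials gives

$$Q(\tau^2,a+\tau x)=\sum_{j\ge m}\frac{M^{(j)}(a)}{j!}\,\tau^j\,\mathrm{He}_j(x).$$

The roots $x_1,\dots,x_m$ of $\mathrm{He}_m$ are real and simple. By the implicit function theorem and Rouché's theorem, the zeros of $Q(\tau^2,\cdot)$ in $D$ are holomorphic functions $z_j(\tau)=a+x_j\tau+O(\tau^2)$. Along them,

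$$f(\tau^2,z_j(\tau))=e^{-a^2/(2\tau^2)}\,e^{-ax_j/\tau}\,\tau^{m-1}h_j(\tau),$$

with $h_j$ holomorphic and $h_j(0)\neq0$. The same holds for $Q^*$, $\tilde Q$ and $\tilde Q^*$, with their own multiplicities.

A finite sum $\sum_xe^{-ax/\tau}H_x(\tau)$, with distinct real $x$ and $H_x$ holomorphic at 0, vanishes identically only if every $H_x$ does. Otherwise the largest $x$ with $H_x\not\equiv0$ would dominate as $\tau\to0$ with $-a/\tau>0$. The identity $\Phi=\tilde\Phi$ therefore splits according to the value of the root.

The largest root of $\mathrm{He}_m$ increases strictly with $m$. If $\tilde m(a)\ne m(a)$, then by (3) the largest of the four multiplicities $m(\pm a),\tilde m(\pm a)$ occurs only once. Its largest root would give a single non-zero term with nothing to cancel it.

Hence $\tilde m(a)=m$ and $\tilde m(-a)=m(-a)<m$. The largest root of $\mathrm{He}_m$ now occurs exactly once on each side. We obtain holomorphic zeros $z(\tau)$ of $Q$ and $\tilde z(\tau)$ of $\tilde Q$ with

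$$z(0)=\tilde z(0)=a,\qquad f(\tau^2,z(\tau))=\tilde f(\tau^2,\tilde z(\tau))\not\equiv0.\tag{8}$$

**A second identity.** For $\tau\ne0$ define

$$G(\tau,z)=\mathrm E\int_0^{z/\tau-\tau X}e^{-v^2/2}\,dv .$$

This function is odd in $\tau$. Thus $W(s,z)=\tau G(\tau,z)$ is a holomorphic function of $s\neq0$ and $z$. Direct differentiation gives

$$G_z=\tau^{-1}e^{-z^2/(2s)}Q,\qquad G_\tau=-e^{-z^2/(2s)}\big(Q_z+zQ/s\big).$$

So the total derivative of $G$ along a zero of $Q$ is $-f$. Also, since $X$ is bounded,

$$G(\tau,z)\to\pm\sqrt{\pi/2}\quad\text{as }\tau\to0,\ z\to b\neq0,\ \text{with }\pm b/\tau>0.\tag{9}$$

By (8), $G(\tau,z(\tau))-\tilde G(\tau,\tilde z(\tau))$ is constant. By (9), the constant is zero. Thus $W=\tilde W$ along the pair of zeros in (8).

**Continuation.** The analytic set $\{Q(s,z)=\tilde Q(s,\tilde z)=0\}\subset\mathbb C^3$ has dimension one, since its fibres over $s$ are discrete. Let $\Gamma$ be the normalization of the irreducible component that contains the points $(\tau^2,z(\tau),\tilde z(\tau))$. Then $\Gamma$ is connected, its map to $\mathbb C^3$ is proper, and property 1 holds. By the identity theorem, $f=\tilde f$ and $W=\tilde W$ on $\Gamma\setminus\{s=0\}$. This gives property 3.

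Finally, let $q\in\Gamma$ with $s(q)=0$. Put $b=z(q)$ and $\tilde b=\tilde z(q)$. Both are non-zero, since $M(0)=\tilde M(0)=1$. The function

$$\exp\frac{z^2-\tilde z^2}{2s}=\frac{Q_z(s,z)}{\tilde Q_z(s,\tilde z)}$$

is meromorphic at $q$. Hence $(z^2-\tilde z^2)/s$ has no pole at $q$, and $\tilde b=\pm b$.

The map $s$ is open, so $q$ can be approached by points with $s=\tau^2$ and $b/\tau>0$. If $\tilde b=-b$, then (9) gives opposite limits for $W/\tau$ and $\tilde W/\tau$, a contradiction. Thus $\tilde b=b$, and

$$\varphi=\frac{z^2-\tilde z^2}{s}\cdot\frac1{z+\tilde z}$$

is holomorphic at $q$. ∎

## Appendix E: An Inequality for the Velocity of a Zero

The inequality below is in the spirit of the lemma on the logarithmic derivative and of the potential-theoretic approach to Nevanlinna theory [12].

Let $\Gamma$ be as in Theorem 3 and fix $p\in\Gamma$. For large $T$ and $r$, let $\Omega=\Omega(T,r)$ be the component containing $p$ of

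$$\{|s|<T,\ |z|<r,\ |\tilde z|<r\}.$$

It is relatively compact, by properness. It is regular for the Dirichlet problem, because each boundary point is the end of an arc in the complement.

Let $\omega$ be the harmonic measure of $\Omega$ at $p$, and let $g$ be its Green function. With $dA$ the pull-back of area under $s$, write

$$\langle h\rangle=\frac1{2\pi}\int_\Omega h\,g(p,\cdot)\,dA .$$

Primes, $\nabla$ and $\Delta$ refer to the coordinate $s$, which is valid off a discrete set. Green's formula reads

$$\langle\Delta\chi\rangle=\int\chi\,d\omega-\chi(p).\tag{10}$$

In particular, for any holomorphic $\lambda$,

$$\langle1\rangle\le T^2/4,\qquad\int|\lambda|^2d\omega=|\lambda(p)|^2+4\langle|\lambda'|^2\rangle.\tag{11}$$

**Lemma 2.** *Let $\nu$ be a non-zero finite positive measure on $[-\delta,\delta]$, where $0<\delta\le1$, and let $\varrho\ge2\delta$. Define $V=(V_k)_{k\ge0}\in\ell^2$ and $\kappa$ by*

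$$V_k(s,\lambda)=\varrho^{-k}\int\xi^ke^{\lambda\xi-s\xi^2/2}\,d\nu(\xi),\qquad\kappa=\frac\delta\varrho\log_2\frac{\varrho+\varrho^2}{\delta}.$$

*Let $\lambda$ be holomorphic on $\Gamma$, and let $N\subset\Gamma$ be the set where $|V_0|\le\frac12\|V\|$. There is an absolute constant $C_0$ such that, for all sufficiently large $T$ and uniformly in $r$,*

$$\langle\mathbf 1_N|\lambda'|^2\rangle\le\varrho^2T^2+C_0\kappa^2\big(T^2+\langle|\lambda'|^2\rangle\big).$$

*Proof:* The map $V$ is entire on $\mathbb C^2$. It never vanishes, because a non-zero compactly supported complex measure has a non-zero moment. With $S$ the backward shift on $\ell^2$,

$$\partial_\lambda V=\varrho SV,\qquad\partial_sV=-\tfrac12\varrho^2S^2V .$$

So $u=\log\|V\|$ is smooth and plurisubharmonic. It is Lipschitz with constant $\varrho$ in $\lambda$ and $\varrho^2/2$ in $s$.

*Size of $u$.* Put $R=|s|+|\lambda|$. In this paragraph $C_1$ denotes constants that depend only on $\nu,\delta,\varrho$. Summing a geometric series gives $u\le\delta R+C_1$.

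For a lower bound, let $\mu(t)$ be the maximum of $u(\zeta s,\zeta\lambda)$ over $|\zeta-1|\le t$. This function is convex in $\log t$. Moreover, $\mu(1)\ge u(0,0)$ and $\mu(2)\le3\delta R+C_1$. Take $t=\delta/(\varrho+\varrho^2)\le\frac12$ and $L=\log_2(1/t)\ge1$. Convexity gives

$$\mu(t)\ge(1+L)\mu(1)-L\mu(2)\ge-3L\delta R-C_1 .$$

The Lipschitz bound gives $u(s,\lambda)\ge\mu(t)-\delta R$. Therefore

$$|u|\le A(|s|+|\lambda|)+C_1,\qquad A=4\delta L=4\varrho\kappa.\tag{12}$$

*Mean square of $V'$.* On $\Gamma$ put $J=\|V'\|/\|V\|$. A direct computation gives $J^2=|\nabla u|^2+\frac12\Delta u$.

The function $\vartheta=(T^2+|\lambda|^2)^{1/2}$ is subharmonic, and $|\nabla\vartheta|\le|\lambda'|$. For large $T$, (12) shows that $y=u+3A\vartheta$ satisfies $1\le y\le6A\vartheta$ on $\overline\Omega$. Hence

$$\Delta(y^2)=2y\Delta y+2|\nabla y|^2\ge2\Delta u+|\nabla u|^2-18A^2|\lambda'|^2\ge J^2-18A^2|\lambda'|^2 .$$

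For $T\ge|\lambda(p)|$, formulas (10) and (11) now give

$$\langle J^2\rangle\le162A^2\big(T^2+\langle|\lambda'|^2\rangle\big).\tag{13}$$

*Pointwise bound on $N$.* We have $V'=\varrho\,(\lambda'-\frac\varrho2S)\,SV$ and $\|S\|\le1$. On $N$,

$$\|SV\|^2=\|V\|^2-|V_0|^2\ge\tfrac14\|V\|^2 .$$

Thus $|\lambda'|\le\varrho/2+2J/\varrho$ on $N$. Squaring and using (11) and (13) proves the lemma. ∎

## Appendix F: Proof of Theorem 3

We show that $\varphi(p)=0$ for an arbitrary $p\in\Gamma$. The constants $C$ may depend on the inputs, on $\Gamma$ and on $p$. They do not depend on $T$, $r$, or the parameters $\delta,\epsilon,\eta$ below. Throughout, $T$ is large.

**Step 1: the zeros grow linearly in mean square.** Apply Lemma 2 with $\nu$ the law of $X$, $\delta=1$ and $\lambda=z$. Then $V_0=Q=0$ on $\Gamma$, so $N=\Gamma$. Choose $\varrho$ so large that $C_0\kappa^2\le\frac12$. The quantity $\langle|z'|^2\rangle$ is finite, so it can be absorbed into the left side. Doing the same for $\tilde z$ and using (11), we get

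$$\langle|z'|^2+|\tilde z'|^2\rangle\le CT^2,\qquad\int(|z|^2+|\tilde z|^2)\,d\omega\le CT^2.\tag{14}$$

**Step 2: $\varphi$ has bounded logarithmic means.** We claim that

$$\int\log(1+|\varphi|^2)\,d\omega\le C.\tag{15}$$

The integrand is subharmonic, so the integral increases with the domain. It suffices to prove (15), for each $T$, along some sequence $r\to\infty$.

Hadamard's minimum modulus theorem [13, §8.711] states that an entire function of order $\rho$, not identically zero, has modulus above $\exp(-r^{\rho'})$ on circles of arbitrarily large radius $r$, for any $\rho'>\rho$. Apply it to $M\tilde M$ with $\rho'=3/2$. Since $|M|,|\tilde M|\le e^r$ on these circles, each of them is at least $\exp(-2r^{3/2})$ there.

At a point of $\Gamma$ with $|z|=r$ and $|s|\le1$,

$$|M(z)|=|Q(0,z)-Q(s,z)|\le|s|e^r .$$

So $|s|\ge\exp(-3r^{3/2})$, and the same holds when $|\tilde z|=r$. On the part of $\partial\Omega$ where $|s|<T$, the integrand in (15) is therefore at most $Cr^{3/2}$. By (14), that part has harmonic measure at most $CT^2/r^2$. On the part where $|s|=T$, the integrand is at most $2(|z|^2+|\tilde z|^2)/T^2$. Taking $r\ge T^4$ and using (14) proves (15).

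**Step 3: the left half-plane has positive weight.** From now on $\Omega=\Omega_T=\Omega(T,KT)$. By (14), we can fix $K$ so that $\omega\{|s|<T\}\le1/10$. Let

$$\Lambda=\Omega_T\cap\{\mathrm{Re}\,s\le-T/16\},\qquad x=\mathrm{Re}\,s/T .$$

Since $s$ and $s^2$ are holomorphic, $\int x\,d\omega=o(1)$ and $\int x^2d\omega\ge0.45-o(1)$. As $|x|\le1$, it follows that $\int\max(-x,0)\,d\omega\ge0.2$.

The function $\chi=\max(-x-\frac1{16},0)^2$ thus has $\int\chi\,d\omega\ge1/64$. Also $\chi(p)=0$ and $\Delta\chi=2T^{-2}\mathbf 1_\Lambda$. By (10),

$$\langle\mathbf 1_\Lambda\rangle\ge T^2/128.\tag{16}$$

**Step 4: $\varphi$ varies slowly.** We have $\Delta\log(1+|\varphi|^2)=4|\varphi'|^2(1+|\varphi|^2)^{-2}$. The Green functions of $\Omega_T$ with pole $p$, extended by zero, increase with $T$ to a limit $g_\infty\le\infty$. By (10), (15) and monotone convergence,

$$\int_\Gamma\frac{|\varphi'|^2}{(1+|\varphi|^2)^2}\,g_\infty\,dA<\infty .$$

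The factor $\mathbf 1_{\Omega_T}|s|^2/T^2$ is at most 1 and tends to 0 pointwise. Also $|\varphi|\le32K$ on $\Lambda$. Dominated convergence gives

$$\langle\mathbf 1_\Lambda|s\varphi'|^2\rangle=o(T^2).\tag{17}$$

**Step 5: the velocity of a zero.** Fix $0<\epsilon<1$. Let $\theta(z)$ be $+1$ if $\mathrm{Re}\,z>\epsilon T$, $-1$ if $\mathrm{Re}\,z<-\epsilon T$, and 0 otherwise. We claim that

$$\limsup_{T\to\infty}\,T^{-2}\big\langle\mathbf 1_\Lambda|z'-\theta(z)|^2\big\rangle\le C\epsilon,\tag{18}$$

and likewise for $\tilde z$.

*The region $\theta=0$.* Take $\chi=(\epsilon^2T^2+(\mathrm{Re}\,z)^2)^{1/2}$. Then $\Delta\chi=\epsilon^2T^2\chi^{-3}|z'|^2$. This is non-negative everywhere and at least $|z'|^2/(3\epsilon T)$ on the region. Since $\chi\le(1+K)T$, formula (10) bounds the contribution of the region by $3(1+K)\epsilon T^2$.

*The region $\theta=1$.* Fix $0<\delta\le\frac14$. We use Lemma 2 with $\varrho=\sqrt\delta$, $\lambda=z-s$, and $\nu$ the law of $\xi=X-1$ restricted to $[-\delta,0]$. For $\xi\in[-2,0]$ we have $\xi\le\xi+\xi^2/2\le0$, and so

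$$\mathrm{Re}\big(\lambda\xi-s\xi^2/2\big)=\xi\,\mathrm{Re}\,z-(\xi+\xi^2/2)\,\mathrm{Re}\,s\le\xi\big(\mathrm{Re}\,z-\max(\mathrm{Re}\,s,0)\big).\tag{19}$$

On $\Gamma$,

$$0=e^{-z+s/2}Q(s,z)=V_0+\mathrm E\big[e^{\lambda\xi-s\xi^2/2};\,\xi<-\delta\big].$$

By (19), $|V_0|\le e^{-\delta\epsilon T}$ on $\Lambda\cap\{\theta=1\}$.

We next show that $\|V\|$ is much larger there. Define on $\mathbb C^2$

$$u_T(\sigma,\zeta)=T^{-1}\log\big\|V\big(T\sigma,\,T(\zeta-\sigma)\big)\big\| .$$

These functions are plurisubharmonic and uniformly Lipschitz, and $u_T(0,0)\to0$. Every sequence $T\to\infty$ thus has a subsequence along which they converge locally uniformly to a continuous plurisubharmonic function.

By (19), the limit is at most 0 on the convex open set $O=\{\mathrm{Re}\,\zeta>\max(\mathrm{Re}\,\sigma,0)\}$. It equals 0 at $(0,1)\in O$, because $0$ lies in the support of $\nu$ and so $T^{-1}\log\int e^{T\xi}d\nu\to0$. By the maximum principle, the limit vanishes on $O$.

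Hence $u_T\to0$ uniformly on the compact subset of $O$ given by $|\sigma|\le1$, $\mathrm{Re}\,\sigma\le0$, $|\zeta|\le K$ and $\mathrm{Re}\,\zeta\ge\epsilon$. For large $T$ we get $\|V\|\ge e^{-\delta\epsilon T/2}\ge2|V_0|$ on $\Lambda\cap\{\theta=1\}$. This set therefore lies in $N$.

Since $\lambda'=z'-1$, Lemma 2 and (14) give

$$\limsup_{T\to\infty}T^{-2}\big\langle\mathbf 1_{\Lambda\cap\{\theta=1\}}|z'-1|^2\big\rangle\le\delta+C\delta\log^2(2/\sqrt\delta).$$

The left side does not depend on $\delta$, so it is zero.

*The region $\theta=-1$.* This is the previous case for $-X$ and $-z$. Thus (18) holds.

**Step 6: $\varphi$ is small on a set of positive weight.** Put $j=\theta(z)-\theta(\tilde z)$ and $\beta=\varphi-j$. Since $z'-\tilde z'=\varphi+s\varphi'$, estimates (17) and (18) give

$$\limsup_{T\to\infty}T^{-2}\langle\mathbf 1_\Lambda|\beta|^2\rangle\le C\epsilon.\tag{20}$$

The function $\theta$ is non-decreasing in the real part, so $j\,\mathrm{Re}(z-\tilde z)\ge0$. Substitute $z-\tilde z=s(j+\beta)$. Since $j$ is an integer, we find on $\Lambda$ that

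$$0\le j^2\,\mathrm{Re}\,s+|j||s||\beta|\le|j|\,T\big(|\beta|-\tfrac1{16}\big).$$

Wherever $|\beta|<1/16$ on $\Lambda$, we must therefore have $j=0$ and $\varphi=\beta$.

Fix $0<\eta<1/16$ and let $E=\Omega_T\cap\{|\varphi|\le\eta\}$. Choose $\epsilon$ small and then $T$ large. By (16), (20) and Chebyshev's inequality,

$$\langle\mathbf 1_E\rangle\ge T^2/256.\tag{21}$$

**Step 7: conclusion.** Consider the Green potential

$$P(q)=\frac1{2\pi}\int_Eg(q,\cdot)\,dA .$$

It is continuous, vanishes on $\partial\Omega_T$, and is harmonic off $E$. By (11) with base point $q$, we have $0\le P\le T^2/4$. By (21), $P(p)\ge T^2/256$.

Let $h\ge0$ be the harmonic function on $\Omega_T$ with boundary values $\max(\log|\varphi|,0)$. By (15), $h(p)\le C$. The function

$$\log|\varphi|-h+4T^{-2}\log(1/\eta)\,P$$

is at most 0 on $E$ and on $\partial\Omega_T$, and it is subharmonic on $\Omega_T\setminus E$. It is therefore at most 0 at $p$, which gives

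$$\log|\varphi(p)|\le C-\tfrac1{64}\log(1/\eta).$$

Letting $\eta\to0$ shows that $\varphi(p)=0$. ∎
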